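# The Value of a Reward Surplus in Referral Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A referral programme distributes vouchers and rewards to participants who privately know the distribution of the number of contacts, at most $m$, that they can recruit. Its reward budget is $\beta\in[1,m]$ times its voucher budget. Neoh et al. (2026) showed that a fixed menu of contracts can recruit a $1-1/e$ fraction of what a type-aware oracle recruits when these distributions are log-concave. For arbitrary distributions their worst-case guarantee is $\beta/m$, against an upper bound of $O(1/\sqrt m)$ at $\beta=1$. We improve both guarantees. For arbitrary distributions, the optimal ratio is $\Theta(\sqrt{\beta/m})$, and we determine it up to a factor $1+o(1)$ for every $\beta$ as $m\to\infty$. With equal budgets it is $(2+o(1))/\sqrt m$. For log-concave distributions, menus with concave rewards achieve $(1-e^{-a})/a$, where $a=1-\log\beta/\log m$. This equals $1-1/e$ at $\beta=1$ and is strictly larger for every $\beta>1$. For fixed $a$ and large $m$, it is optimal among menus that offer every quantity, and its loss is within a factor $1.62$ of the best possible for any menu.

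## 1 Introduction

Peer referral helps health programmes reach people whom clinics miss. In HIV self-testing, for instance, participants pass kits to their contacts and are paid for the tests that follow. Kits and money are both scarce, and a participant is often the best judge of how many kits they can place. Neoh, Choo, Dutz, Pan, Blum, Tardos and Tambe (2026) proposed to use this knowledge by letting participants choose from a menu of contracts.

**The Setting: Two Budgets.** A contract grants $q$ vouchers and promises at least $q$ reward units if all of them are used. Its largest possible payment is set aside as soon as it is chosen. Menus are compared with an oracle that sees each participant's capacity distribution, or *type*. The oracle needs one reward unit per voucher, so any reward budget beyond that is a surplus that a menu can spend on incentives.

**How Should Rewards Be Spent?** Neoh et al. analyse two mechanisms. The first charges for each voucher the oracle's cutoff on the probability that a voucher is used. The second pays a completion bonus and never touches the surplus. Each can be improved.

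**Example 1.1 (A lower price).** Let $m=100$, and let the budgets be equal and scarce. Suppose $1\%$ of participants surely recruit $100$ contacts, $0.1\%$ recruit $100$ with probability $0.4$ and otherwise nobody, and the rest recruit nobody. The oracle gives extra vouchers only to the first group and recruits $0.503$ people per unit of budget. Copying it requires a price of $0.4$. This sets aside about $41$ reward units per participant and recruits $0.024$ people per unit. A price near zero also admits the second group, and recruits $0.498$.

**Example 1.2 (A concave reward).** Let $m=100$, and suppose a participant uses their $k$-th voucher with probability $0.99^k$. If completing $q$ referrals pays $q$, and falling short pays nothing, they request about $100$ vouchers and use $63\%$ of them. If completion pays $10\sqrt q$, they request $50$ and use $78\%$. A participant who knows their capacity requests exactly that number under both rules.

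We ask how far such changes can go, as a function of $m$ and the budget ratio $\beta$.

### 1.1 Our Contributions

Write
$$\alpha(a):=\int_0^1e^{-ax}\,dx=\frac{1-e^{-a}}a .$$
The table compares worst-case guarantees in the large-budget limit.

| Types | Neoh et al. (2026) | This paper |
|---|---|---|
| General, $\beta=1$ | $1/m$ | $(2+o(1))/\sqrt m$, tight |
| General, $1\le\beta\le m$ | $\beta/m$ | $\Theta(\sqrt{\beta/m})$, tight |
| Log-concave, $1\le\beta\le m$ | $\max\{1-1/e,\ \beta/m\}$ | $\alpha(1-\log\beta/\log m)$ |

- **General types (Section 3).** We choose the voucher price to balance the two budgets, and cap the quantity when necessary (Theorem 3.2). Matching upper bounds show that no menu has a better worst case, even in the leading constant (Theorem 3.3). For $\beta=o(m)$, the optimal ratio is asymptotic to $2\beta/\sqrt m$ if $\beta\le2$, and to $4\sqrt{(\beta-1)/m}$ if $\beta\ge2$.

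- **Log-concave types (Section 4).** We pay $\beta q^a$ for completing $q$ referrals and obtain the ratio $\alpha(a)$ for every $m\ge2$ (Theorem 4.4). This recovers the $1-1/e$ guarantee at $\beta=1$ and strictly improves the earlier worst-case bound whenever $1<\beta<m$. We also prove an impossibility bound that allows a surplus (Theorem 4.5). As $m\to\infty$, the optimal ratio tends to $1-1/e$ if and only if $\beta=m^{o(1)}$, and to $1$ if and only if $\beta=m^{1-o(1)}$. Between these regimes, our bounds coincide for menus that offer every quantity but leave a gap for arbitrary menus. At $\beta=\sqrt m$ they are about $0.787$ and $0.858$.

### 1.2 Related Work

**Referral mechanisms.** The model, the relaxation, the benchmark and the voucher-price menu are due to Neoh et al. (2026). We know of no other approximation results for this model. Their experiments show, without a guarantee, that caps and lower prices can help, and Section 3 supplies one. Section 4 follows their plan of matching the oracle's mean allocation and averaging an inequality for a single type, with a multiplier that grows as the oracle's efficiency approaches one. Our hard instances adapt their polarised and geometric populations. The concave hurdle contracts, and the treatment of a surplus in the upper bounds, are new. Kong et al. (2026) allocate referral resources using learned predictions in place of incentives.

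**Quantile elicitation.** Thomson (1979) characterised the bonus schemes that elicit a quantile of output; see also Gneiting (2011). Such schemes remain truthful when output is measured on any increasing scale. Our hurdle contracts are schemes of this kind on the scale $z^a$, cut off at zero like the limited-liability contracts of Innes (1990). The cut-off distorts choices, and our analysis bounds the distortion.

**Monotone hazard rates.** Comparing a distribution of monotone hazard rate with an exponential one is classical (Barlow, Marshall and Proschan, 1963). In pricing, it shows that the monopoly price sells with probability at least $1/e$ (Hartline, Mirrokni and Sundararajan, 2008). Choosing an all-or-nothing contract is formally a monopoly problem, and a reward proportional to $q^a$ turns $1/e$ into $e^{-a}$.

## 2 Preliminaries

We recall the model of Neoh et al. (2026) and the two results of theirs that we need. Logarithms are natural, $x_+=\max\{x,0\}$, and $\delta_j$ is the point mass at $j$.

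### 2.1 Individuals, Contracts and Menus

Fix $m\ge2$. Each of $n$ individuals privately knows their *type* $D$, the distribution of their capacity $R\in\{0,\dots,m\}$. Types are drawn independently from a known prior. For a given type, write
$$p_j=\Pr(R\ge j),\qquad v(q)=\mathbb E\min\{R,q\}=\sum_{j=1}^qp_j .$$
Let $\bar b$ be the largest $j\ge1$ with $p_j>0$, or $1$ if there is none.

A *contract* $(q,\tau)$ grants $q\in\{1,\dots,m\}$ vouchers and pays $\tau(\min\{R,q\})$. The rule $\tau$ must be nonnegative, nondecreasing and constant from $q$ onwards, with $\tau(q)\ge q$. We call $\tau(q)$ the *earmark*. A *menu* $\mathcal M$ is a set of contracts with bounded earmarks. Each type selects a contract of greatest expected payment. The designer fixes how ties are resolved and may randomise.

The designer holds $B_1$ vouchers and $B_2$ reward units. Individuals are served in order, each consuming the selected quantity and earmark, for as long as the remaining budgets cover every offered contract. The expected number of referrals is $\operatorname{Rec}(\mathcal M)$. Put
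$$B=\lfloor\min\{B_1,B_2\}\rfloor,\qquad \beta=\min\{m,\max\{1,B_2/B_1\}\},$$
so that $B_1\ge B$ and $B_2\ge\beta B$. We assume $B\ge1$ and $\pi:=\mathbb E[p_1]>0$.

### 2.2 Relaxation and Oracle Benchmark

Let $r$, $u$ and $h$ be the mean recruitment, quantity and earmark of one individual under a menu. The menu's relaxed recruitment is
$$\Phi=r\min\{n,\ B_1/u,\ B_2/h\}.$$
The oracle may use any randomised rule $A$ from types to quantities in $\{1,\dots,m\}$, and it earmarks one unit per voucher. Its best expected recruitment is $\mathrm{OPT}$, and its relaxed optimum is $F=\sup_Ar(A)\min\{n,B/u(A)\}$.

A *threshold rule* with cutoff $\theta\in[0,1]$ grants the first voucher and every voucher $j\ge2$ with $p_j>\theta$. With some fixed probability, it also grants all those with $p_j=\theta$.

**Theorem 2.1 (Neoh et al., 2026, Theorems 2.4 and 4.2).** *Let $\kappa_B=1-\sqrt{m/B}-m/B$.*

1. *Every menu has $\operatorname{Rec}\le\Phi$. If its earmarks are at most $m$, then $\operatorname{Rec}\ge\kappa_B\Phi$.*
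2. *We have $\kappa_BF\le\mathrm{OPT}\le F$. The value $F$ is attained by a threshold rule $A^\star$ with $u(A^\star)\le\mathbb E[\bar b]$.*

Write $\theta^\star$, $r^\star$ and $u^\star$ for the cutoff and the means of $A^\star$, and put $\rho=r^\star/u^\star$.

Let $\Gamma_{\rm all}(m,\beta)$ be the infimum of $\sup_{\mathcal M}\Phi/F$ over all instances with $B_2=\beta B_1$. Define $\Gamma_{\rm lc}(m,\beta)$ likewise for populations of log-concave types. Scaling $n$ and both budgets by the same integer leaves $\Phi/F$ unchanged, and all the menus we construct have earmarks at most $m$. By Theorem 2.1, our bounds on $\Phi/F$ therefore hold for $\operatorname{Rec}/\mathrm{OPT}$ as $B\to\infty$.

**Lemma 2.2.** *Every menu satisfies*
$$\frac\Phi F\ge\frac r{\rho\max\{u^\star,u,h/\beta\}}.$$

*Proof.* Let $U$ be the maximum. Each of $n$, $B_1/u$ and $B_2/h$ is at least $(u^\star/U)\min\{n,B/u^\star\}=F/(\rho U)$. ∎

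**The threshold curve.** A threshold rule $A$ with cutoff $\theta$ maximises $v(q)-\theta q$ for every type. Hence
$$r(A)-\theta u(A)\ge r^\star-\theta u^\star. \tag{2.1}$$
The pairs $(\theta,u(A))$ form the graph of a nonincreasing function with its jumps filled in. This *threshold curve* runs continuously from $(1,1)$ to $(0,m)$. Along it, the probabilities $\Pr(A\ge j)$ are nondecreasing and their sum $u(A)$ is continuous, so each of them is continuous.

Finally, each voucher after the first recruits at most one person, so
$$r^\star\le\pi+u^\star-1. \tag{2.2}$$

## 3 Mechanism Design for General Types

A high voucher price ties up rewards, and a low one wastes vouchers. We show that balancing these costs gives the best possible worst case.

### 3.1 Balanced Voucher Prices

**Definition 3.1 (Capped voucher-price menus; Neoh et al., 2026).** For $\theta\in[0,1]$ and $c\in\{1,\dots,m\}$, the menu $\mathcal T_{\theta,c}$ offers each quantity $q\le c$ with payment $\min\{z,q\}+\theta(c-q)$ for $z$ referrals.

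Voucher $j$ changes the expected payment by $p_j-\theta$. Thus $\min\{A,c\}$ is a best response for every threshold rule $A$ with cutoff $\theta$. The mean earmark is
$$h=(1-\theta)u+\theta c\le u+\theta(c-1). \tag{3.1}$$

> **Algorithm 1: Balance the voucher price.**
> 1. Set $d=\max\{1,\beta-1\}$ and $x=d/(m-1)$.
> 2. Starting at $A^\star$, follow the threshold curve towards $(0,m)$. Stop at the first rule $A$ whose cutoff satisfies $\theta\le x\,u(A)$.
> 3. Return $\mathcal T_{\theta,m}$ with selection $A$, or the one-voucher menu $\mathcal T_{0,1}$, whichever has the larger $\Phi$.

Our bounds use two functions:
$$g(\beta)=\frac{4\beta\sqrt d}{1+d}=\begin{cases}2\beta,&1\le\beta\le2,\\4\sqrt{\beta-1},&\beta\ge2,\end{cases}$$
$$\Psi(x)=\inf_{T>0,\ 0<p\le1}\left[1-\frac{T(1-p)}{T+p}\Bigl(1-\frac{(1+T)x}p\Bigr)\right].$$
As an infimum of nondecreasing affine functions, $\Psi$ is concave and nondecreasing. Also $\Psi(0)=0$ and $\Psi\le1$, and the choice $T=1$, $p=\sqrt x$ gives $\Psi(x)\le4\sqrt x$ for $x\le1$.

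**Theorem 3.2 (Approximation for general types).** *For every population and every $1\le\beta\le m$:*

1. *the menu of Algorithm 1 has $\Phi/F\ge\frac12\sqrt{\beta/m}$;*
2. *the same menu has $\Phi/F\ge\bigl(1-O(\sqrt{\beta/m})\bigr)\,g(\beta)/\sqrt m$, with an absolute implied constant;*
3. *some capped voucher-price menu has $\Phi/F\ge\frac{\beta-1}{\beta+1}\Psi(\beta/m)$.*

*Proof.* Consider $\mathcal T_{\theta,m}$ at the stopping point. It has $u\ge u^\star$, and $h\le(1+d)u$ by (3.1). Since $1+d\ge\beta$, Lemma 2.2 gives
$$\frac\Phi F\ge\frac\beta{1+d}\cdot\frac r{\rho u}.$$
We claim that
$$\frac r{\rho u}\ge2z-z^2,\qquad z:=\min\Bigl\{1,\sqrt{xu^\star/\rho}\Bigr\}. \tag{3.2}$$
If the algorithm stops at $A^\star$, the left-hand side is $1$. Otherwise $\theta=xu$. Put $\xi=\theta/\rho$ and $\nu=u^\star/u\le1$, so that $\xi\nu=xu^\star/\rho$. By (2.1),
$$\frac r{\rho u}\ge\xi+\nu-\xi\nu .$$
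This is at least $1$ if $\xi\ge1$. If $\xi<1$, then $\xi\nu=z^2$, and the AM–GM inequality gives (3.2).

Since $u^\star/\rho\ge1$ and $x\le1$, we have $2z-z^2\ge z\ge\sqrt{d/m}$. Hence $\Phi/F\ge g(\beta)/(4\sqrt m)$. Part 1 follows because $g(\beta)\ge2\sqrt\beta$.

For part 2 we may assume $\beta/m<1/16$, so that $\varepsilon:=g(\beta)/\sqrt m\le4\sqrt{\beta/m}<1$. By Lemma 2.2, the one-voucher menu has $\Phi/F\ge\pi/r^\star$, which suffices if $\pi\ge\varepsilon r^\star$. Otherwise (2.2) gives $u^\star\ge1+(1-\varepsilon)r^\star$, and so
$$\frac{u^\star}\rho=\frac{(u^\star)^2}{r^\star}\ge4(1-\varepsilon).$$
Thus $z\ge2\sqrt{(1-\varepsilon)d/m}$. As $2z-z^2$ increases on $[0,1]$, (3.2) proves part 2.

Part 3 requires choosing the cap and the price together, and is proved in Appendix A.1. ∎

### 3.2 Impossibility for Unrestricted Types

The next bounds apply to all menus.

**Theorem 3.3 (Matching upper bounds).** *For all $1\le\beta\le m$,*
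$$\Gamma_{\rm all}(m,\beta)\le\Psi(\beta/m)\le4\sqrt{\beta/m}.$$
*If $\beta=o(m)$, then also $\Gamma_{\rm all}(m,\beta)\le(1+o(1))\,g(\beta)/\sqrt m$.*

The proof is in Appendix A.2. Combining the two theorems settles the asymptotics for every budget ratio.

**Corollary 3.4.** *Uniformly in $1\le\beta\le m$, we have $\Gamma_{\rm all}(m,\beta)=\Theta(\sqrt{\beta/m})$. As $m\to\infty$,*
$$\Gamma_{\rm all}(m,\beta)\sim\frac{g(\beta)}{\sqrt m}\quad\text{if }\beta=o(m),\qquad\quad\Gamma_{\rm all}(m,\beta)\sim\Psi(\beta/m)\quad\text{if }\beta\to\infty .$$

## 4 Mechanism Design for Log-Concave Types

A type is *log-concave* if its support is an interval and $D(j)^2\ge D(j-1)D(j+1)$ for all $j$. Like the analysis of Neoh et al., ours uses only the following standard consequence (see their Appendix D.3).

**Definition 4.1 (Monotone hazard rate).** A type is *MHR* if the ratios $p_j/p_{j-1}$ are nonincreasing over the indices $j\ge1$ with $p_{j-1}>0$, where $p_0=1$.

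At $\beta=m$, the menu $\mathcal T_{\theta^\star,m}$ already attains $F$, by (3.1) and Lemma 2.2. We therefore assume $\beta<m$ and put
$$a=1-\frac{\log\beta}{\log m}\in(0,1],\qquad \alpha=\alpha(a),\qquad P_z=\beta\max\{z,1\}^a .$$
Since $\beta=m^{1-a}$, we have $q\le P_q\le\min\{m,\beta q\}$ for $1\le q\le m$.

### 4.1 Concave Rewards with a Hurdle

**Definition 4.2 (Hurdle menus).** For $\theta\in[0,1)$ and $\sigma\in[0,1]$, the menu $\mathcal H_{\theta,\sigma}$ offers every quantity $q$ with payment
$$\tau_q(z)=\sigma P_q\mathbf 1\{z\ge q\}+(1-\sigma)\,\frac{(P_{\min\{z,q\}}-\theta P_q)_+}{1-\theta}.$$

The first term is an *all-or-nothing part*. The second is a *hurdle part*, which starts paying once $P_z$ exceeds a $\theta$ fraction of the full reward. Each contract has earmark $P_q$, so it is admissible, and every selection satisfies $h\le\beta u$.

No quantity above $\bar b$ pays more than $\bar b$ does. Hence the set $\mathcal K_{\theta,\sigma}(D)$ of best quantities in $\{1,\dots,\bar b\}$ consists of best responses, and we always select from it. We use only the parameters on the path
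$$\Pi=\{(e^{-a},\sigma):0\le\sigma\le1\}\cup\{(\theta,0):0\le\theta\le e^{-a}\}.$$
Let $u_0$ be the mean of the smallest best response under the all-or-nothing menu $\mathcal H_{e^{-a},1}$.

**Proposition 4.3 (Attaining the oracle's mean).** *If $u_0<u^\star$, then some menu on $\Pi$ has a selection with mean quantity $u^\star$.*

*Proof.* Let $u^-$ and $u^+$ be the means of $\min\mathcal K_{\theta,\sigma}(D)$ and $\max\mathcal K_{\theta,\sigma}(D)$. Expected payments are continuous on $\Pi$, so the minimum is lower semicontinuous and the maximum is upper semicontinuous. By Fatou's lemma, the same holds for $u^-$ and $u^+$.

The sets $\{u^-\le u^\star\}$ and $\{u^+\ge u^\star\}$ are therefore closed, and they cover $\Pi$. The first contains $(e^{-a},1)$. The second contains $(0,0)$, where $\bar b$ is a best response. As $\Pi$ is connected, the sets meet. At a common point, randomise between the two extreme selections. ∎

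> **Algorithm 2: Construct a hurdle menu.**
> 1. If $u_0\ge u^\star$, return $\mathcal H_{e^{-a},1}$ with the smallest best responses.
> 2. Otherwise return a menu and selection given by Proposition 4.3.

### 4.2 Approximation Guarantees

**Theorem 4.4 (Approximation with a reward surplus).** *Let $m\ge2$ and $1\le\beta<m$. For every population of MHR types, and in particular of log-concave types, the menu of Algorithm 2 has $\Phi\ge\alpha(a)F$. Consequently,*
$$\operatorname{Rec}\ \ge\ \Bigl(1-\sqrt{m/B}-m/B\Bigr)\,\frac{1-e^{-a}}a\,\mathrm{OPT},\qquad a=1-\frac{\log\beta}{\log m}.$$

For $1<\beta<m$, we have both $\alpha(a)>1-1/e$ and $\alpha(a)\ge e^{-a/2}>m^{-a}=\beta/m$.

**Proof idea.** Under all-or-nothing payments, a type that prefers $k$ to $k-1$ has $p_k/p_{k-1}\ge(1-1/k)^a$. Its first $k$ tail probabilities then decay at rate at most about $a/k$, so it uses about an $\alpha$ fraction of its vouchers or more. Under hurdle payments, a type takes every voucher with $p_j>\theta$, and those it takes beyond that point are used with probability not far below $\theta$. Both facts lead to one inequality, with a multiplier $\kappa$ common to all types:
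$$v(k)-\alpha tk\ \ge\ \kappa\max_{1\le q\le m}\bigl(v(q)-tq\bigr). \tag{4.1}$$
Averaging (4.1) against the oracle's quantities proves the theorem. Most of the work lies in keeping the constant $\alpha$ exact for small integers $k$. The full proof is in Appendix B.

### 4.3 Impossibility Bounds and Tightness

The next theorem shows that $\log\beta/\log m$ is the right measure of the surplus.

**Theorem 4.5 (Impossibility with a reward surplus).** *Let $m\to\infty$ with $\log\beta/\log m\to\gamma\in[0,1)$, and put $\zeta=\frac12\bigl(\sqrt{\gamma^2+4\gamma}-\gamma\bigr)$. Then*
$$\limsup\Gamma_{\rm lc}(m,\beta)\le1-\frac{1-\alpha(1-\gamma)}{1+\zeta}.$$
*If menus must offer every quantity in $\{1,\dots,m\}$, the bound improves to $\alpha(1-\gamma)$.*

The proof is in Appendix C. Since $\zeta\le\min\{\sqrt\gamma,0.62\}$, the loss $1-\alpha$ in Theorem 4.4 is asymptotically within a factor $\min\{1+\sqrt\gamma,1.62\}$ of optimal. The case $\gamma=0$ extends the $1-1/e$ barrier of Neoh et al. (2026, Theorem 6.6) from equal budgets to every ratio $\beta=m^{o(1)}$.

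## 5 Conclusion

The value of a reward surplus depends on $\beta/m$ for general types, and on $\log\beta/\log m$ for log-concave types. In the first case, capped voucher prices are asymptotically optimal in the worst case. In the second, concave rewards turn any surplus into a guarantee above $1-1/e$.

We have not determined the exact limit of $\Gamma_{\rm lc}(m,m^\gamma)$ for $0<\gamma<1$. By Theorem 4.5, a mechanism that improves on ours in this limit must withhold some quantities. Combining concave rewards with a cap fitted to the prior is a natural candidate.

## A Omitted Proofs for Section 3: General Types

### A.1 Proof of Theorem 3.2, Part 3: Choosing the Cap

Assume $\beta>1$, and now put $x=(\beta-1)/(m-1)$ and $T=u^\star-1$. If $T=0$, the one-voucher menu attains $F$. If $\theta^\star\le xu^\star$, so does $\mathcal T_{\theta^\star,m}$, by (3.1) and Lemma 2.2. Assume that neither holds.

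*Real caps.* For a threshold rule $A$ with cutoff $\theta$, and for $\lambda\in[0,1]$, put
$$c=1+\lambda(m-1),\qquad u_\lambda=\mathbb E\min\{A,c\},\qquad r_\lambda=\mathbb E\min\{R,A,c\}.$$
The function $u_\lambda$ is concave in $\lambda$. So is $r_\lambda-\theta u_\lambda$: given the type and the value of $A$, its slopes in $c$ are the nonnegative, nonincreasing numbers $p_j-\theta$ for $2\le j\le A$, followed by zero. With (2.1), this gives
$$u_\lambda\ge\lambda u(A),\qquad r_\lambda-\theta u_\lambda\ge(1-\lambda)(\pi-\theta)+\lambda(r^\star-\theta u^\star). \tag{A.1}$$
Call $(A,\lambda)$ *balanced* if $\theta\lambda=xu_\lambda$ and $u_\lambda\ge u^\star$.

*Finding a balanced pair.* Follow the threshold curve from $A^\star$ to the first rule $A_1$ whose cutoff satisfies $\theta_1=xu(A_1)$. On this arc, $\nu:=xu^\star/\theta$ lies in $(0,1]$ and $u_\nu$ varies continuously. At $A^\star$ we have $u_\nu\le u^\star$. At $A_1$ we have $u_\nu\ge\nu u(A_1)=u^\star$. Let $A_2$, with cutoff $\theta_2\ge\theta_1$, be the last rule on the arc with $u_\nu=u^\star$.

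Every rule between $A_2$ and $A_1$ has $u_\nu\ge u^\star$. For such a rule, $xu_\lambda-\theta\lambda$ is nonnegative at $\lambda=\nu$ and nonpositive at $\lambda=1$. So some $\lambda\in[\nu,1]$ gives a balanced pair. Choose a balanced pair as follows.

- (a) If $\pi\le\theta_1$, take $A_1$ and $\lambda=1$.
- (b) If $\theta_1<\pi<\theta_2$, take one with $\theta=\pi$.
- (c) Otherwise $\pi\ge\theta_2$. Take $A_2$ and $\lambda=\nu$.

*Recruitment per voucher.* We show that in each case
$$\frac{r_\lambda}{\rho u_\lambda}\ge1-(1-\nu)\frac{T(1-\theta)}{T+\theta}\ge\Psi(x). \tag{A.2}$$
The second inequality follows from the definition of $\Psi$, because $\nu=(1+T)x/\theta$.

In cases (a) and (b), we have $(1-\lambda)(\pi-\theta)=0$ and $\pi\le\theta$. Dividing (A.1) by $\rho u_\lambda$ and using $\lambda/u_\lambda=x/\theta$ gives
$$\frac{r_\lambda}{\rho u_\lambda}\ge1-(1-\nu)\Bigl(1-\frac\theta\rho\Bigr).$$
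By (2.2), $\rho\le(\theta+T)/(1+T)$. Hence $1-\theta/\rho\le T(1-\theta)/(T+\theta)$, as required.

In case (c), we have $u_\lambda=u^\star$ and $\pi\ge\theta$. Now (A.1) and (2.2) give
$$1-\frac{r_\lambda}{r^\star}\le(1-\nu)\Bigl(1-\frac{\pi+\theta T}{r^\star}\Bigr)\le(1-\nu)\frac{T(1-\theta)}{T+\pi},$$
which again implies (A.2).

*Rounding.* Balance means that $\theta(c-1)=(\beta-1)u_\lambda$. So $c\ge\beta$ and $\lceil c\rceil\le(1+1/\beta)c$. The menu $\mathcal T_{\theta,\lceil c\rceil}$ therefore has $r\ge r_\lambda$ and $u\le(1+1/\beta)u_\lambda$. By (3.1),
$$h\le(1+1/\beta)\bigl((1-\theta)u_\lambda+\theta c\bigr)\le(1+1/\beta)\,\beta u_\lambda .$$
Lemma 2.2 and (A.2) give $\Phi/F\ge\frac\beta{\beta+1}\Psi(x)$. Finally, $x\ge\frac{\beta-1}\beta\cdot\frac\beta m$, so monotonicity and concavity give $\Psi(x)\ge\frac{\beta-1}\beta\Psi(\beta/m)$. ∎

### A.2 Proof of Theorem 3.3: Upper Bounds

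Take $n=B_1=B$ and $B_2=\beta B$. Then $F\ge B\,r(A)/u(A)$ for every rule $A$. Moreover, if a menu satisfies $r\le c_1u+c_2h$ with $c_1,c_2\ge0$, then $\Phi\le(c_1+\beta c_2)B$.

Both constructions use the types $H=\delta_m$ and $L=(1-p)\delta_0+p\delta_m$. Fix a menu and let $Y$ be its largest earmark, which is the one that $H$ selects. Then $H$ receives at most $Y$ vouchers, and $L$ can secure an expected payment of at least $pY$.

*The first bound.* Fix $T>0$ and $0<p\le1$. If $T>m$, the bracket defining $\Psi(\beta/m)$ is at least one, so assume $T\le m$. Give $H$ the share $T/m$ and $L$ the rest. Every selected earmark is at least $pY$, so $h\ge pY$ and
$$r\le pu+(1-p)\frac TmY\le pu+\frac{(1-p)T}{pm}\,h .$$
Assigning $m$ vouchers to $H$ and one to $L$ shows that $F\ge B(T+p)/(T+1)$. Hence
$$\frac\Phi F\le\frac{T+1}{T+p}\Bigl(p+\frac{(1-p)T\beta}{pm}\Bigr)=1-\frac{T(1-p)}{T+p}\Bigl(1-\frac{(1+T)\beta}{pm}\Bigr).$$
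Take the infimum over $T$ and $p$.

*The second bound.* Put $p=\sqrt{d/m}$ and $w=\sqrt p$, which both tend to zero. Give $H$, $L$ and $\delta_0$ the shares $1/m$, $w$ and $w_0=1-w-1/m$. Let $h_L$ and $h_0$ be the mean earmarks of the last two types. Let $X$ be $w$ times the mean quantity of $L$, so that $X\le\min\{u,wh_L\}$.

A contract $(q,\tau)$ selected by $L$ satisfies $pY\le p\tau(q)+\tau(0)$. Type $\delta_0$ can secure $\tau(0)$, so $\tau(0)\le h_0$. Averaging gives $pY\le ph_L+h_0$. Therefore
$$X+pY\le(1+w)wh_L+h_0\le h/w_0 .$$
Since $1/m=p^2/d$,
$$r\le\frac Ym+pX=p\Bigl[\Bigl(1-\frac1d\Bigr)X+\frac{X+pY}d\Bigr]\le\frac p{dw_0}\bigl[(d-1)u+h\bigr].$$
Assigning $m$ vouchers to $H$ and one to everyone else shows that $F\ge B/2$. Hence
$$\frac\Phi F\le\frac{2(d-1+\beta)}{w_0\sqrt{dm}}=\frac{g(\beta)}{w_0\sqrt m},$$
and $w_0\to1$. ∎

## B Omitted Proofs for Section 4: Approximation Guarantees

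We prove (4.1) separately for the two parts of the contract, and then combine them. Throughout, the type is MHR and $\epsilon:=(1-\alpha)/2$. Convexity of $e^{-ax}$ gives $\alpha\le(1+e^{-a})/2$. Equivalently,
$$\alpha a=1-e^{-a}\le4\epsilon,\qquad \alpha-e^{-a}\le2\epsilon. \tag{B.1}$$
The maximum in (4.1) equals
$$G_t:=p_1-t+\sum_{j\ge2}(p_j-t)_+ .$$

### B.1 A Geometric Sum

**Lemma B.1.** *For every integer $N\ge2$, $\ \sum_{i=0}^{N-1}(1-1/N)^{ai}\ge\alpha N+\epsilon$.*

*Proof.* Put $f(x)=e^{-ax}$, $K=N-\frac12$, $L=\log\frac N{N-1}$ and $y=(N-1)L$. The claim is that
$$\Delta:=\sum_{i=0}^{N-1}f(iL)-\tfrac12-K\alpha\ge0 .$$
We use the expansions
$$y=1-\sum_{i\ge1}\frac{N^{-i}}{i(i+1)},\qquad KL=\sum_{i\ge0}\frac{(2K)^{-2i}}{2i+1}.$$
The first gives $y\le1-1/(2N)$, so $1-y\ge y/(2K)$. The second, with $K\ge3/2$, gives
$$0\le K-\frac1L\le K(KL-1)\le\frac K{3(4K^2-1)}\le\frac3{32K}.$$

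The trapezoid rule overestimates the integral of a convex function, so
$$\Delta\ge\frac1L\int_0^yf+\frac{f(y)}2-K\int_0^1f .$$
Since $y/L+\frac12=K$, the right-hand side is unchanged when a constant is subtracted from $f$. Subtracting $f(y)$ gives
$$\frac\Delta{f(y)}\ge K\int_0^{1-y}(1-e^{-ax})\,dx-\Bigl(K-\frac1L\Bigr)\int_0^y(e^{ax}-1)\,dx .$$
For $s\in[0,1]$ we have $1-e^{-s}\ge\frac35s$ and $e^s-1-s\le\frac34s^2$. Thus the first integral is at least $\frac3{10}a(1-y)^2$, and the second is at most $\frac34ay^2$. It follows that
$$\frac\Delta{f(y)}\ge\frac{ay^2}K\Bigl(\frac3{40}-\frac9{128}\Bigr)>0. \qquad∎$$

### B.2 The All-or-Nothing Part

For $t\in[e^{-a},1)$, put $\delta=1-t$ and
$$\omega=\begin{cases}0,&\delta\ge\frac34(1-2^{-a}),\\ t/\delta,&\text{otherwise},\end{cases}\qquad\quad\kappa(t)=\alpha+\epsilon\omega .$$
Note that $\kappa(e^{-a})=\alpha$.

**Lemma B.2.** *Let $t\in[e^{-a},1)$ and $1\le k\le\bar b$. Suppose that*

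1. *if $p_{k+1}>t$, then $k^ap_k\ge(k+1)^ap_{k+1}$; and*
2. *if $k\ge2$ and $p_k<t$, then $k^ap_k\ge(k-1)^ap_{k-1}$.*

*Then (4.1) holds with $\kappa=\kappa(t)$.*

*Proof.* For $p\in[0,1]$ we have $p-t\le p\delta$, and hence $\omega(p-t)\le p$. Therefore
$$p-\alpha t-\kappa(p-t)=2\epsilon p-\epsilon\omega(p-t)\ge\epsilon p. \tag{B.2}$$

*Case 1: $k=1$ or $p_k\ge t$.* Here $G_t=\sum_{j=1}^k(p_j-t)+E$, where $E=\sum_{j>k}(p_j-t)_+$. Sum (B.2) over $p=p_1,\dots,p_k$. It then suffices to prove that $\kappa E\le2\epsilon v(k)$ when $\omega=0$, and that $\kappa E\le\epsilon v(k)$ otherwise.

We may assume $p_{k+1}>t$, since otherwise $E=0$. Hypothesis 1, the MHR property and the bound $\log(1+1/k)\ge1/(k+\frac12)$ give
$$(p_{k+i}-t)_+\le p_k\bigl(e^{-ai/(k+1/2)}-t\bigr)_+\qquad(i\ge1).$$
This vanishes for $i>k$, because $t\ge e^{-a}$. For $i\le k$ we have $i/(k+\frac12)\ge(i-\frac12)/k$. The midpoint rule underestimates the integral of the convex function $(e^{-ax}-t)_+$. Hence
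$$E\le kp_kI\le v(k)I,\qquad I:=\int_0^1(e^{-ax}-t)_+\,dx=\frac{\delta+t\log t}a .$$

If $\omega=0$, then $\kappa I\le\alpha-e^{-a}\le2\epsilon$ by (B.1).

Otherwise $\delta<\frac34(1-2^{-a})$, so $\delta\le0.52a$ and $t\ge5/8$. By (B.1), $\alpha\delta\le2.08\epsilon$. The inequality $\log t\le-2\delta/(1+t)$ gives $I\le\delta^2/(a(1+t))$. Thus
$$\kappa I\le\frac\delta a\cdot\frac{\alpha\delta+\epsilon t}{1+t}\le0.52\cdot\frac{3.08\,\epsilon}{1.625}<\epsilon .$$

*Case 2: $k\ge2$ and $p_k<t$.* Hypothesis 2 and the MHR property give $p_j/p_{j-1}\ge(1-1/k)^a$ for $1\le j\le k$. Let $q$ be the largest positive index with $p_q\ge t$, or $q=1$ if there is none. Then $G_t=\sum_{j=1}^q(p_j-t)$, and $N:=k-q+1$ lies in $[2,k]$. By Lemma B.1,
$$\sum_{j=q}^kp_j\ge p_q(\alpha N+\epsilon).$$
Apply (B.2) to the indices $j<q$. It remains to show that $p_q(\alpha N+\epsilon)-\alpha tN\ge\kappa(p_q-t)$, that is,
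$$\epsilon p_q+\bigl(\alpha(N-1)-\epsilon\omega\bigr)(p_q-t)\ge0. \tag{B.3}$$
If $p_q\ge t$, this follows from $\omega(p_q-t)\le p_q$.

Otherwise $q=1$, $N=k$ and $x:=1-p_1>\delta$. Since
$$\frac1{p_1}\le\Bigl(1+\frac1{k-1}\Bigr)^a\le1+\frac a{k-1},$$
we have $(k-1)x\le ap_1$. By (B.1), $\alpha(k-1)\le4\epsilon p_1/x$. So (B.3) follows from
$$p_1+\omega(x-\delta)\ge\frac{4p_1(x-\delta)}x .$$
If $\omega=0$, then $x\le1-2^{-a}\le4\delta/3$, so the right-hand side is at most $p_1$. If $\omega=t/\delta$, then $\omega\ge p_1/\delta$, so the left-hand side is at least $p_1x/\delta$. The inequality $x^2\ge4\delta(x-\delta)$ finishes the proof. ∎

### B.3 The Hurdle Part

Let $S(y)=\Pr(P_R\ge y)$. Up to the factor $1/(1-\theta)$, the expected hurdle payment for quantity $q$ is
$$V(q)=\mathbb E(P_{\min\{R,q\}}-\theta P_q)_+=\int_{\theta P_q}^{P_q}S(y)\,dy .$$
For $k\ge2$ we have $S=p_k$ on $(P_{k-1},P_k]$, so
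$$V(k)-V(k-1)=\int_{P_{k-1}}^{P_k}\bigl(p_k-\theta S(\theta y)\bigr)\,dy. \tag{B.4}$$
In particular, $p_k>\theta$ implies $V(k)>V(k-1)$.

**Lemma B.3.** *Let $0<\theta\le e^{-a}$ and $2\le k\le\bar b$. If $V(k)\ge V(k-1)$, then*
$$\sum_{j=1}^k\min\{p_j,\theta\}\ge\alpha\theta k .$$

*Proof.* Put $w=\theta^{-1/a}\ge e$. Substituting $y=\beta x^a$ in (B.4) gives
$$p_k\ge\theta\chi,\qquad\chi:=\Pr\bigl(\max\{R,1\}\ge X/w\bigr).$$
Here $X$ is independent of $R$, and its density on $[k-1,k]$ is proportional to the nonincreasing function $x^{a-1}$. The MHR property gives $p_j\ge p_k^{j/k}$ for $j\le k$. We claim that some integer $J$ satisfies
$$0\le J\le k/2,\qquad\chi\ge p_k^{J/k},\qquad J(J+1)\log w\le k(k-J). \tag{B.5}$$

- If $w\ge k$, then $\chi=1$. Take $J=0$.
- If $k-\frac12\le w<k$, then $X/w\le2$ always, and $X/w\le1$ with probability at least $\frac12$. So $\chi\ge(1+p_2)/2\ge\sqrt{p_2}\ge p_k^{1/k}$. Take $J=1$, and note that $2\log w\le2(k-1)\le k(k-1)$.
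- If $w<k-\frac12$, then $k\ge4$. Take $J=\lceil k/w\rceil\ge2$, so that $\chi\ge p_J\ge p_k^{J/k}$.
  - For $J=2$, it suffices that $6\log(k-\frac12)\le k(k-2)$. This holds at $k=4$, where $6\log3.5<7.6$, and the gap grows with $k$.
  - For $J\ge3$, we have $k>w(J-1)\ge e(J-1)>2J-1$, so $k\ge2J$. Also $\log w\le w/e<k/(e(J-1))$ and $(J+1)/(J-1)\le2$. Hence $J(J+1)\log w\le kJ\le k(k-J)$.

This proves the claim. Since $p_k>0$, we obtain $p_k^{(k-J)/k}\ge\theta$. Thus $p_j\ge\theta^{j/(k-J)}$ for all $j\le k$.

The first $k-J$ terms of the sum therefore equal $\theta$, which settles the case $J=0$. For $J\ge1$, the AM–GM inequality and (B.5) show that the last $J$ terms sum to at least
$$\theta\sum_{i=1}^J\theta^{i/(k-J)}\ge\theta J\exp\Bigl(-\frac{a(J+1)\log w}{2(k-J)}\Bigr)\ge\theta Je^{-ak/(2J)} .$$
The function $J\mapsto J(1-e^{-ak/(2J)})$ is increasing, and $J\le k/2$. So the whole sum falls short of $\theta k$ by at most $\frac12\theta k(1-e^{-a})$. By (B.1), this is at most $(1-\alpha)\theta k$. ∎

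### B.4 Proof of Theorem 4.4

**Lemma B.4.** *If $(\theta,\sigma)\in\Pi$ and $k\in\mathcal K_{\theta,\sigma}(D)$, then (4.1) holds with $t=\theta$ and $\kappa=\alpha$.*

*Proof.* Recall that on $\Pi$, $\sigma>0$ implies $\theta=e^{-a}$.

Suppose first that $p_{k+1}>\theta$. Then $k+1\le\bar b$, and $V(k+1)>V(k)$ by (B.4). Since $k$ is optimal, we must have $\sigma>0$ and $k^ap_k\ge(k+1)^ap_{k+1}$. Lemma B.2 applies.

Suppose next that $k\ge2$ and $p_k<\theta$. Some part of the contract with positive weight pays at least as much in expectation at $k$ as at $k-1$. If it is the all-or-nothing part, Lemma B.2 applies. If it is the hurdle part, Lemma B.3 gives
$$v(k)-\alpha\theta k\ge\sum_{j=1}^k(p_j-\theta)_+\ge\max\{G_\theta,0\}\ge\alpha G_\theta .$$

In the remaining case $G_\theta=v(k)-\theta k$, and (4.1) reads $(1-\alpha)v(k)\ge0$. ∎

*Proof of Theorem 4.4.* The returned menu has $u\ge u^\star$ and $h\le\beta u$. By Lemma 2.2, it suffices to show that $r\ge\alpha\rho u$. Averaging Lemma B.4 over the population, with $q=A^\star(D)$, gives
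$$r\ge\alpha r^\star+\alpha\theta(u-u^\star).$$
This is enough when $u=u^\star$, which covers step 2 of Algorithm 2. It is also enough in step 1 if $\rho\le e^{-a}=\theta$.

There remains step 1 with $\rho>e^{-a}$. Every selected quantity maximises $k^ap_k$, so Lemma B.2 applies for each $t\in[e^{-a},\rho)$. Averaging gives
$$r-\alpha tu\ge\kappa(t)(r^\star-tu^\star)\ge0 .$$
Letting $t\uparrow\rho$ proves that $\Phi\ge\alpha F$. Earmarks are at most $m$, so Theorem 2.1 gives the bound on $\operatorname{Rec}$. ∎

## C Omitted Proof for Section 4: Impossibility Bound

We prove Theorem 4.5. In this appendix $a=1-\gamma$. Fix $T>0$ and $\eta\in(0,a)$. All $o(1)$ terms refer to $m\to\infty$ and are uniform over menus.

**The population.** Put $\ell=\log m$ and $M=\lfloor m/(2\ell)\rfloor$. For $1\le b\le M$, let $D_b$ have masses proportional to $e^{-j/b}$ on $\{0,\dots,m\}$. For $2\le b\le M$, give $D_b$ the weight
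$$w_b=\frac1{b-1}-\frac1b .$$
Give $\delta_M$ the weight $T\ell/M$. All these types are log-concave. The weights sum to $1+o(1)$, and the prior is their normalisation.

Take $B_1=B=n\lceil T\ell\rceil$ and $B_2=\beta B$. Assigning $M$ vouchers to $\delta_M$ and one to every other type shows that $F\ge(1-o(1))B$. Fix a menu, and from now on compute $r$, $u$ and $h$ with the unnormalised weights. Then
$$\frac\Phi F\le(1+o(1))\,\frac r{\max\{T\ell,\ u,\ h/\beta\}}. \tag{C.1}$$
Let $Q_b$ be the mean quantity selected by $D_b$, and define $s>0$ by $\sum_bw_bQ_b=s\ell$.

**Tails.** For $0\le z\le m$, the tail of $D_b$ is
$$p_b(z)=e^{-z/b}\Pr\nolimits_{D_b}(R\le m-z).$$
The types $D_b$ increase stochastically in $b$, and each has decreasing masses. It follows that
$$e^{-zw_b}p_b(z)\le p_{b-1}(z)\le p_b(z)\le e^{-z/b},\qquad p_M(z)\ge\tfrac12e^{-z/M}\quad\text{for }z\le m/2. \tag{C.2}$$

**Recruitment.** By (C.2) and Jensen's inequality, $D_b$ recruits at most $b(1-e^{-Q_b/b})$. Let $\phi(X,y)=X(1-e^{-y/X})$. This function is homogeneous of degree one, nondecreasing in both arguments and $1$-Lipschitz in $X$. Since $bw_b=1/(b-1)$, a second use of Jensen's inequality shows that, for every $W\ge2$,
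$$\text{the types }D_b\text{ with }b\le W\text{ contribute at most }\phi(1+\log W,\ s\ell)\text{ to }r. \tag{C.3}$$
For large $m$ we have $1+\log M\le\ell$. So the geometric types together contribute at most $\ell(1-e^{-s})$, and $r\le(1+T)\ell$. If $h>\beta\ell^2$, then (C.1) is $o(1)$. We therefore assume $h\le\beta\ell^2$.

**Incentives.** Let $U_b$ be the supremum of the expected payment of $D_b$ over the menu. The payment rule of a contract with quantity $q$ is a nonnegative combination of the indicators $\mathbf 1\{R\ge z\}$, $0\le z\le q$. By (C.2),
$$e^{-qw_b}U_b\le U_{b-1}\le U_b$$
for every quantity $q$ that $D_b$ selects. Take logarithms, average over tied choices and sum over $b$. This gives $U_M\le U_1e^{s\ell}$.

Every geometric type selects earmarks of at least $U_1$, so $h\ge U_1/2$. Hence
$$U_M\le W:=2\beta\ell^2m^s=m^{\gamma+s+o(1)}. \tag{C.4}$$

**Case 1: $s\ge a-\eta$.** The type $\delta_M$ contributes at most $T\ell$ to $r$, and it contributes at least as much to $u$ as to $r$. Therefore
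$$\frac ru\le\frac{1-e^{-s}+T}{s+T}=1-\frac s{s+T}\bigl(1-\alpha(s)\bigr).$$
The right-hand side decreases in $s$, so it is at most its value at $s=a-\eta$.

**Case 2: $s<a-\eta$.** Now $W\le m^{1-\eta/2}$ for large $m$. By (C.2) and (C.4), every offered quantity $q\le m/2$ satisfies
$$\tfrac12qe^{-q/M}\le q\,p_M(q)\le U_M\le W .$$
For $M\le q\le M\sqrt\ell$, the left-hand side is $m^{1-o(1)}$, so no such quantity is offered. For $q\le M$, the inequality gives $q\le6W$. Thus every contract is either *small*, with $q\le6W$, or *large*, with $q>M\sqrt\ell$. We bound $r$ in three pieces.

- Every type has mean capacity at most $M$, so large contracts contribute at most $u/\sqrt\ell$.
- Small contracts selected by $\delta_M$, or by types $D_b$ with $b>W$, contribute at most $6W(T\ell/M+1/\lfloor W\rfloor)=O(1)$.
- By (C.3) and (C.4), the types $D_b$ with $b\le W$ contribute at most $\ell\bigl(\phi(\gamma+s,s)+o(1)\bigr)$.

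The function $\phi(\gamma+s,s)=s\,\alpha\bigl(s/(\gamma+s)\bigr)$ is nondecreasing in $s$, and its ratio to $s$ is nonincreasing. So (C.1) is at most
$$\frac{\phi(\gamma+s,s)}{\max\{T,s\}}+o(1)\le\alpha\Bigl(\frac T{\gamma+T}\Bigr)+o(1).$$

**Completing the proof.** Letting $\eta\to0$, we obtain for every $T>0$
$$\limsup\Gamma_{\rm lc}(m,\beta)\le\max\left\{1-\frac a{a+T}\bigl(1-\alpha(a)\bigr),\ \ \alpha\Bigl(\frac T{\gamma+T}\Bigr)\right\}.$$
If $\gamma=0$, let $T\to0$. If $\gamma>0$, take $T=\zeta a$. The first term is then the claimed bound. Since $\zeta^2=\gamma(1-\zeta)$, we have $T/(\gamma+T)=a/(1+\zeta)$. As $\alpha$ is convex and $\alpha(0)=1$, the second term is at most the first.

Finally, a menu that offers every quantity offers $M$, so Case 2 cannot occur for it. Only the first term remains, and letting $T\to0$ gives the bound $\alpha(a)$. ∎
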